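\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{The configuration spaces of molecules and of spatial linkages\\ are generically diffeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\XX}{\overline{X}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\SO}{\mathrm{SO}_3}
\newcommand{\SE}{\mathrm{SE}_3}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
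\newtheorem{conjecture}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
A spatial linkage consists of rigid bodies in three-space, joined by hinges according to a graph. It is a molecule if the hinges of each body pass through one point. Katoh and Tanigawa proved that this restriction does not change the generic number of degrees of freedom. We prove that it does not change the generic complex configuration space up to deformation. In particular, the number of realisations and the genus are preserved. For graphs without bridges we show that the components of this space, when they have positive dimension, are of general type and have even holomorphic Euler characteristic. For one degree of freedom the genus is zero or an odd number at least $57$, and we determine when the values $0$ and $57$ occur. The proof is based on viewing a spatial linkage as a tangent vector to a space of spherical linkages.
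\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph. A \emph{spatial linkage} on $G$, also called a body-hinge framework, has a rigid body for each vertex and a revolute joint for each edge. For generic\footnote{A point of an irreducible variety defined over $\Qb$ is \emph{generic} if it lies in no proper subvariety defined over $\Qb$.} dimensions of the bodies, its complex configurations modulo direct isometries form the \emph{generic configuration space} of $G$. We call $G$ \emph{dominant} if this space is not empty. Its dimension is then
$$m(G):=6(|V|-1)-5|E|.$$
A linkage is a \emph{molecule} if on each body all hinge axes pass through one point. These points are the atoms, and a configuration is a placement of the atoms with prescribed bond lengths, bond angles and chiralities.

Generic configuration spaces of \emph{planar} linkages have recently been studied in detail. Their irreducible components are determined in \cite{LMSW}. Schicho, Tewari and Warren gave a tropical algorithm for the genus of configuration curves \cite{STW1}, and then proved that this genus is zero or odd \cite{STW2}. They also conjectured that the smallest positive genus comes only from the four-bar loop.

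In space, the general theory has been concerned mainly with dimension and uniqueness. By a theorem of Tay and Whiteley \cite{Tay,Whiteley}, $G$ is dominant exactly when $m(H)\ge0$ for all subgraphs $H$. Their Molecular Conjecture \cite{TW}, proved by Katoh and Tanigawa \cite{KT}, says that generic molecules have the same number of degrees of freedom as generic linkages. Finer invariants are known for particular mechanisms. The generic loop with six hinges has $16$ configurations \cite{Primrose,LL,MD}, and the same number appears in the closure of molecular rings \cite{CSJD}. A loop with six hinges that moves paradoxically has genus at most five \cite{HLSS}, and the genus of a given mechanism can be computed numerically \cite{BPSW}. For realisation numbers in dimension three we refer to \cite{DNS}. This leaves two basic questions.
\begin{itemize}
\item Does the agreement between molecules and general linkages go beyond the dimension?
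\item What kind of varieties are these configuration spaces, and which genera can the curves among them have?
\end{itemize}

Our starting point is the classical principle of transference of Kotelnikov and Study, by which a spatial linkage is a spherical linkage over the dual numbers. It presents the configuration space as the zero set of a section of a vector bundle on a spherical configuration space. Molecules correspond to a small subspace of the sections. The key step is to show that this subspace generates the bundle everywhere, \emph{including at infinity}. Hence no configurations escape when a linkage is specialised to a molecule, and we obtain the following result.

\begin{theorem}\label{thm:molecule}
For every connected graph $G$, the configuration spaces of the generic molecule and of the generic spatial linkage on $G$ are diffeomorphic. More precisely, they have smooth projective compactifications with normal crossing boundary which, together with their boundaries, are deformations of each other.
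\end{theorem}

The mere fact that the first space is non-empty whenever the second one is amounts to the Katoh--Tanigawa theorem for dominant graphs. We do not use that theorem.

A dominant graph with at least one edge and $m(G)=0$ is called \emph{rigid}. We write $N(G)$ for the number of points in its generic configuration space. Let $G^2$ be the graph obtained from $G$ by also joining the vertices at distance two, and let $c_3(G^2)$ be the number of realisations of $G^2$ in $\C^3$, up to isometry, with the same edge lengths as a generic one.

\begin{corollary}\label{cor:square}
If $G$ is rigid and has $n_3$ vertices of degree at least three, then $c_3(G^2)=2^{n_3-1}N(G)$.
\end{corollary}

The next two theorems hold both for generic linkages and for generic molecules.

\begin{theorem}\label{thm:type}
Let $G$ be a dominant graph without bridges and with $m(G)>0$, and let $Y$ be a smooth projective model of a component of its generic configuration space. Then the canonical map of $Y$ is birational onto its image, so $Y$ is of general type. Moreover, $\chi(\cO_Y)$ is even.
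\end{theorem}

Thus the motions of a generic closed spatial mechanism never have a rational parametrisation, however many degrees of freedom it has. For one degree of freedom we obtain the spatial counterparts of both the theorem and the conjecture of \cite{STW2}. We write $\ell(G)=|E|-|V|+1$ for the number of independent cycles.

\begin{theorem}\label{thm:genus}
Let $G$ be a dominant graph with $m(G)=1$, and let $g$ be the genus of a component of its generic configuration curve. Contract rigid subgraphs of $G$ until none remain, call the result $G'$, and put $\ell=\ell(G')$.
\begin{enumerate}
\item If $\ell=0$, then $G'$ is a single edge and $g=0$.
\item If $\ell=1$, then $G'$ is a seven-cycle and $g=57$.
\item If $\ell\ge2$, then $g$ is odd and $g>\max(128,\ \ell\,4^{\ell})$.
\end{enumerate}
\end{theorem}

The idea of proving parity by specialising to mirror symmetric bodies is taken from \cite{STW2}. The use of points at infinity follows the spirit of bond theory \cite{HLSS}, and the use of logarithmic bundles generated by constant sections is modelled on work of Huh \cite{Huh}. Apart from standard algebraic geometry, the only result we rely on is that $N(G)=16$ for the six-cycle.

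\section{Preliminaries}

\subsection{Standard definitions}

All groups and varieties are complex. Graphs have no self-loops and at least one vertex, and we define $m(H)$ by the formula above for disconnected graphs as well. Put $\kk=(0,0,1)^{\mathsf T}$, and for $t=e^{i\varphi}\in\C^*$ let $Z(t)\in\SO$ be the rotation about $\kk$ by the angle $\varphi$. Its eigenvalues are $t,1,t^{-1}$, with eigenvectors independent of $t$.

Orient the edges of $G$, fix a root $v_0$, and let $I$ be the set of incident pairs $(v,e)$. A \emph{linkage} is a point
$$(F,b,d)\in A\times W,\qquad A:=(\SO)^I,\quad W:=(\C^3)^I\times\C^E.$$
In the coordinates of the body $v$, the hinge $e$ passes through the point $b_{v,e}$ in the direction $F_{v,e}\kk$. The number $d_e$ is the offset between the two marked points on the hinge. \emph{Molecules} are the linkages with $b=0$, and for them $d$ is the vector of bond lengths.

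A \emph{configuration} consists of positions $(R_v,p_v)\in\SE=\SO\ltimes\C^3$ with $(R_{v_0},p_{v_0})=(1,0)$, and of joint parameters $t_e\in\C^*$, such that for every edge $e$ from $u$ to $v$
\begin{gather}
R_vF_{v,e}=R_uF_{u,e}Z(t_e),\label{eq:rot}\\
p_v+R_vb_{v,e}=p_u+R_ub_{u,e}+d_eh_e,\qquad\text{where } h_e:=R_uF_{u,e}\kk.\label{eq:trans}
\end{gather}
We denote the scheme of configurations by $\cC(F,b,d)$. The positions can be computed from $t$ along a spanning tree. So $\cC(F,b,d)$ is a closed subscheme of $(\C^*)^E$, defined by $\ell(G)$ \emph{loop equations} with values in $\SE$.

\subsection{The realisation space}\label{sec:real}

Let $\cC$ be the space of all linkages together with a configuration. Let $\cX$ be the space of all $(F,R,t)$ satisfying \eqref{eq:rot}. Its fiber $X_F$ over $F\in A$ is the configuration space of a spherical linkage. Solving \eqref{eq:rot} for $F_{v,e}$ shows that
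$$\cX\cong(\SO)^{|V|-1}\times(\SO\times\C^*)^E.$$
For $a\in\C^3$, let $[a]$ be the matrix of the cross product with $a$. The principle of transference takes the following form.

\begin{lemma}\label{lem:tangent}
The space $\cC$ is the tangent bundle of $\cX$, under the identification
$$\dot F_{v,e}=[b_{v,e}]F_{v,e},\qquad \dot R_v=[p_v]R_v,\qquad \dot t_e=i\,d_et_e.$$
\end{lemma}

\begin{proof}
Differentiate both sides $M$ of \eqref{eq:rot} and form $\dot MM^{-1}$. Since $R[a]R^{-1}=[Ra]$, the left side gives $[p_v+R_vb_{v,e}]$ and the right side gives $[p_u+R_ub_{u,e}+d_eh_e]$. This is \eqref{eq:trans}.
\end{proof}

Hence $\cC$ is smooth and irreducible, of dimension $6(|V|-1)+8|E|=\dim(A\times W)+m(G)$. If $G$ is dominant, then its generic configuration space is smooth of pure dimension $m(G)$.

We will also use a second description of the fibers. A configuration places the hinges on a tuple $L=(L_e)$ of non-isotropic lines in space. All other configurations of the same linkage arise from it by displacing each body $v$ by some $g_v\in\SE$. This identifies $\cC(F,b,d)$ with
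$$\cM(L):=\{(g_v)\in(\SE)^V:\ g_{v_0}=1,\ \ g_u^{-1}g_v\text{ is a rotation about }L_e\text{ for all }e=uv\}.$$
Every tuple $L$ occurs, and a generic $L$ comes from a generic point of $\cC$. So if $G$ is dominant and $L$ is generic, then $\cM(L)$ is a generic configuration space of $G$.

\subsection{Rigid subgraphs}

Let $G$ be dominant. Its connected subgraphs are dominant too, so $m(H)\ge0$ for every subgraph $H$. In particular, all cycles have length at least six. It also follows that a subgraph with $m(H)=0$ is connected, induced and without bridges. We call $G$ \emph{reduced} if it has no rigid subgraph.

Suppose that $V$ is partitioned into classes $V_i$. Let $\widehat G$ be obtained by identifying each class to one vertex and deleting the edges inside the classes. Then
\begin{equation}\label{eq:add}
m(G)=m(\widehat G)+\sum_i m(G[V_i]).
\end{equation}

\begin{lemma}\label{lem:contract}
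Let $G$ be dominant.
\begin{enumerate}
\item If $H$ is a rigid subgraph, then the generic configuration space of $G$ is a disjoint union of $N(H)$ generic configuration spaces of $G/H$.
\item If $t_e$ is not locally constant on the generic configuration space of $G$, then $G/e$ is dominant and the generic fiber of $t_e$ is a generic configuration space of $G/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fixing a configuration of $H$, or a generic value of $t_e$, welds the bodies involved into a single body. This transforms the parameters of the remaining edges by an automorphism of their parameter space. The automorphism is defined over a field over which those parameters are generic, so they stay generic.
\end{proof}

Call a graph \emph{thin} if its vertices can be ordered so that each has at most two edges to earlier vertices. We will use the following observation twice.
\begin{equation}\label{eq:thin}
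\text{If all subgraphs of $H$ with fewer edges than $H$ have $m\ge0$, then $H$ is thin.}
\end{equation}
Indeed, every subgraph then has $m\ge-5$, hence average degree below $12/5$, hence a vertex of degree at most two.

Together with Lemma~\ref{lem:contract}, the next result determines the irreducible components, as \cite{LMSW} does in the plane.

\begin{prop}\label{prop:irred}
If $G$ is dominant and reduced, then its generic configuration space is irreducible, and no $t_e$ is constant on it.
\end{prop}

\begin{proof}
Dual quaternions identify $\SE$ with an open subset of the Study quadric, a smooth quadric in $\PP^7$. If $g^{-1}g'$ is a rotation, then $g$ and $g'$ are orthogonal with respect to this quadric. If also $g\ne g'$, then the axis is a rational function of $g^{-1}g'$.

For a simple graph $H$, let $\Sigma(H)$ be the space of tuples $(g_v)$ of pairwise distinct elements of $\SE$ that are orthogonal along the edges, modulo left multiplication. Suppose that $H$ is thin. Normalise the first $g_v$ to $1$ and choose the others in order. Each varies in an open subset of the section of the Study quadric by at most two independent hyperplanes. Such a section is a quadric of rank at least four, so it is irreducible. Therefore $\Sigma(H)$ is irreducible, and
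$$\dim\Sigma(H)=6(|V(H)|-1)-|E(H)|=m(H)+4|E(H)|.$$

Now let $L$ be generic, and let $g$ be a point of any component of $\cM(L)$ that is generic over $\Qb(L)$. Then $(L,g)$ has transcendence degree $4|E|+m(G)$. Partition $V$ according to the value of $g_v$, and form $\widehat G$. The lines on the edges of $\widehat G$ are determined by $g$. As they are distinct, $\widehat G$ is simple. As they are generic, every thin subgraph $H$ of $\widehat G$ has $\dim\Sigma(H)\ge4|E(H)|$, that is, $m(H)\ge0$. By \eqref{eq:thin} and induction on the number of edges, $\widehat G$ is thin. Consequently
$$4|E|+m(G)\le\dim\Sigma(\widehat G)+4\bigl(|E|-|E(\widehat G)|\bigr)=4|E|+m(\widehat G).$$
By \eqref{eq:add}, each class has $m=0$. Since $G$ is reduced, each class is a single vertex.

So the $g_v$ are distinct, and $g$ is a generic point of the irreducible variety $\Sigma(G)$. Since $L$ is a rational function of $g$, all components of $\cM(L)$ are conjugate over $\Qb(L)$. The point $(1,\dots,1)$ is rational over this field, and by smoothness it lies on only one component. Hence there is only one component. Finally, $t_e$ takes different values at $g$ and at $(1,\dots,1)$.
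\end{proof}

\section{Compactifying the fibers}

In this section we prove Theorem~\ref{thm:molecule} and compute the canonical class of the configuration space.

\subsection{The bundle $Q$}

Let $H^1$ be the quotient of $(\C^3)^E$ by the subspace of vectors $(p_v-p_u)_{e=uv}$. It has dimension $3\ell(G)$. For $x=(F,R,t)\in\cX$, consider the surjective linear map
$$\Phi_x:W\to H^1,\qquad (b,d)\mapsto\bigl(R_ub_{u,e}-R_vb_{v,e}+d_eh_e\bigr)_{e=uv}.$$
By \eqref{eq:trans}, $\cC(F,b,d)$ is the zero scheme of $x\mapsto\Phi_x(b,d)$ on $X_F$.

Embed $\cX$ by $x\mapsto(F,t,\ker\Phi_x)$ into the product of $A\times(\PP^1)^E$ with a Grassmannian. Let $\overline{\cX}$ be a projective resolution of the closure, which is an isomorphism over $\cX$ and in which the complement of $\cX$ is a simple normal crossing divisor. Since $\cX$ is closed in $A\times(\C^*)^E$, this boundary consists exactly of the zeros and poles of the functions $t_e$. The Grassmannian provides a quotient bundle
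$$W\otimes\cO\longrightarrow Q$$
on $\overline{\cX}$ which extends $\Phi$. In this way every $(b,d)\in W$ is a section of $Q$.

By a \emph{stratum} we mean an intersection of boundary components, or the whole space. By generic smoothness there is a dense open set $A^\circ\subseteq A$ over which all strata are smooth, possibly with empty fibers. For $F\in A^\circ$, the fiber $\XX_F$ of $\overline{\cX}$ is a smooth projective compactification of $X_F$ with normal crossing boundary. All these choices can be made over $\Qb$, so $A^\circ$ contains every generic $F$.

\begin{prop}\label{prop:generate}
For $F\in A^\circ$, the sections $(0,d)$ with $d\in\C^E$ generate $Q$ at every point of $\XX_F$.
\end{prop}

\begin{proof}
Let $y\in\XX_F$ and $b\in(\C^3)^I$. Since $W$ generates $Q$, it is enough to find $d$ such that the section $(b,d)$ vanishes at $y$.

Near $y$ there are holomorphic coordinates on $\overline{\cX}$, consisting of coordinates on $A$ and further coordinates $z_1,z_2,\dots$, in which the boundary is $z_1\cdots z_r=0$. Regard $b$ as a tangent vector to $A$ at $F$, as in Lemma~\ref{lem:tangent}. Lift it to the vector field $\xi$ which is constant in these coordinates and has $\xi(z_j)=0$ for all $j$. Each $t_e$ is a unit times a Laurent monomial in $z_1,\dots,z_r$. Therefore the functions
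$$d_e(x):=-i\,\xi(t_e)/t_e$$
are holomorphic at $y$. For $x\in X_F$ near $y$, Lemma~\ref{lem:tangent} says that $\xi_x$ is a configuration of the linkage $(F,b,d(x))$. So $(b,d(x))$ maps to zero in $Q_x$. Letting $x$ tend to $y$, we see that $(b,d(y))$ maps to zero in $Q_y$.
\end{proof}

\subsection{Deforming a linkage into a molecule}

Let $U\subseteq A^\circ\times W$ be the set of $(F,b,d)$ for which the section $(b,d)$ is transversal to the zero section on every stratum of $\XX_F$. Its complement is the image of a closed set under a proper map. So $U$ is Zariski open, defined over $\Qb$, and connected.

\begin{proof}[Proof of Theorem~\ref{thm:molecule}]
If a space of sections generates a vector bundle on a smooth variety, then its general member is transversal to the zero section. By Proposition~\ref{prop:generate}, the set $U$ therefore contains the generic molecule $(F,0,d)$. Being open, it also contains the generic linkage.

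Over $U$, the zero sets in $\XX_F$ form a smooth projective family, and so do their intersections with all strata. The interior of the fiber over $(F,b,d)$ is $\cC(F,b,d)$. This is the required deformation. Ehresmann's theorem, applied with vector fields tangent to the strata, gives the diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
Consider the space of molecules with all $d_e\ne0$, together with a configuration. To obtain a point of it we may choose the atoms $p_v$ in an open set, then the square roots $d_e$, then the $R_v$ freely, and finally the $F_{v,e}$ subject to $R_vF_{v,e}\kk=h_e$. So each component dominates the space of atom positions, and has dimension $6(|V|-1)+2|E|=7|E|$. This is also the number of parameters $(F,d)$. Hence in every configuration of a generic molecule the atoms are generic, up to translation. By Theorem~\ref{thm:molecule} there are $N(G)$ such configurations. Let $p$ be one of them.

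A realisation of $G^2$ has the same edge lengths as $p$ if and only if, at each vertex, the bond vectors have the same Gram matrix as in $p$. All degrees in $G$ are at least two. At a vertex of degree two, the two sets of bond vectors then differ by a unique element of $\SO$. At a vertex of higher degree they differ by a unique element of $\mathrm O_3$. Thus the realisations modulo $\SE$ are the configurations of the $2^{n_3}$ molecules obtained by mirroring some of these atoms. Each of these molecules is generic, so the total is $2^{n_3}N(G)$. Since the atoms always span $\C^3$, passing to all isometries halves this number.
\end{proof}

\subsection{The canonical class}\label{sec:canonical}

Let $G$ be dominant, fix $(F,b,d)\in U$, and write $X=X_F$ and $\XX=\XX_F$. Let $Y\subseteq\XX$ be a component of the zero set of $(b,d)$. Let $B=\sum_jB_j$ be the boundary of $\XX$, and let $\nu_{j,e}$ be the order of $t_e$ along $B_j$. For each $j$, some $\nu_{j,e}$ is non-zero. Since $Q$ is the trivial bundle $H^1$ on $X$, we have $\det Q=\cO(D)$ for a divisor $D=\sum_jD_jB_j$.

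\begin{lemma}\label{lem:D}
For every spanning tree $T$ of $G$ we have $D_j\ge\sum_{e\notin T}|\nu_{j,e}|$. In particular, $D\ge B$ if $G$ has no bridges.
\end{lemma}

\begin{proof}
Let $O$ be the local ring at the generic point of $B_j$, with fraction field $K$. The stalk of $Q$ is the image of
\begin{equation}\label{eq:lattice}
\bigoplus_{e=uv}\bigl(R_uO^3+R_vO^3\bigr)
\end{equation}
in $H^1\otimes K$, and $D_j$ is the pole order of the determinant of a basis of this lattice. The edges outside $T$ give an isomorphism $H^1\otimes K\cong\bigoplus_{e\notin T}K^3$, so the lattice contains the direct sum of the corresponding summands of \eqref{eq:lattice}. By \eqref{eq:rot},
$$R_uO^3+R_vO^3=R_uF_{u,e}\bigl(O^3+Z(t_e)O^3\bigr).$$
Here $R_uF_{u,e}$ has determinant one, and $Z(t_e)=\diag(t_e,1,t_e^{-1})$ in a constant basis. So the determinant of this summand has a pole of order $|\nu_{j,e}|$. For the last claim, note that an edge which is not a bridge lies outside some spanning tree.
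\end{proof}

By Proposition~\ref{prop:generate}, the kernel $\cT$ of $\C^E\otimes\cO\to Q$ is a vector bundle on $\XX$. Its rank is $|E|-3\ell(G)=\dim X$, and $\det\cT=\cO(-D)$. Lemma~\ref{lem:tangent} with $b=0$ shows that $\xi\mapsto(\xi(t_e)/t_e)_{e\in E}$ defines a map
\begin{equation}\label{eq:logmap}
T_{\XX}(-\log B)\longrightarrow\cT.
\end{equation}
It is an isomorphism on $X$, because $X$ is embedded in $(\C^*)^E$. Let $S\ge0$ be the divisor of its determinant, which is supported on $B$. Then $K_{\XX}+B\sim D+S$, and the adjunction formula gives
\begin{equation}\label{eq:K}
K_Y\sim(2D-B+S)|_Y.
\end{equation}

We can now prove the first claim of Theorem~\ref{thm:type}. If $G$ has no bridges, then by Lemma~\ref{lem:D} the right side of \eqref{eq:K} is at least $D|_Y$, and the functions $1$ and $t_e$, for $e\in E$, are sections of $\cO(D)$. So there is a non-zero holomorphic top form $\tau$ on $Y$ such that all $t_e\tau$ are holomorphic as well. Since the $t_e$ embed $Y\cap X$, the canonical map is birational onto its image.

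\section{Applying a reflection}

In this section we complete the proof of Theorem~\ref{thm:type} by showing that $\chi(\cO_Y)$ is even. As in \cite{STW2}, we specialise to a linkage on which a reflection acts without fixed points. We work with a flat limit, so we do not need to know whether the special fiber is smooth.

By Lemma~\ref{lem:contract} and Theorem~\ref{thm:molecule} we may assume that $G$ is reduced. It still has no bridges and $m(G)>0$, so it contains a cycle. By Proposition~\ref{prop:irred}, all compactified fibers over $U$ are irreducible, and they have the same $\chi(\cO)$.

Let $\mu=\diag(-1,1,1)$. Then $\mu\kk=\kk$ and $\mu Z(t)\mu=Z(t^{-1})$. Hence $(R,p,t)\mapsto(\mu R\mu,\mu p,t^{-1})$ maps $\cC(F,0,d)$ onto $\cC(\mu F\mu,0,d)$. For each $(v,e)\in I$, choose a generic rotation $F^0_{v,e}$ about the first coordinate axis and a generic vector $a_{v,e}$ orthogonal to that axis. Put
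$$F_{v,e}(s):=(1+s[a_{v,e}])(1-s[a_{v,e}])^{-1}F^0_{v,e}.$$
This is defined for $s$ in a cofinite set $\Lambda\subseteq\C$ with $0\in\Lambda=-\Lambda$, and $\mu F(s)\mu=F(-s)$. The point $F(1)$ is generic in $A$. So for generic $d$ we have $(F(\pm s),0,d)\in U$ for all $s$ in a cofinite set $\Lambda^\circ=-\Lambda^\circ\subseteq\Lambda$.

Let $\cY\subseteq\Lambda\times(\PP^1)^E$ be the closure of the union of the sets $\{s\}\times\cC(F(s),0,d)$ over $s\in\Lambda^\circ$. It is irreducible, and it carries the involution
$$\iota(s,t)=(-s,t^{-1}).$$

\begin{lemma}\label{lem:free}
The involution $\iota$ has no fixed point on $\cY$.
\end{lemma}

\begin{proof}
Inversion exchanges $0$ and $\infty$, so a fixed point has $s=0$ and all $t_e=\pm1$. By continuity it satisfies the loop equations. Thus the product of the matrices
$$\bigl(F^0_{u,e}Z(\pm1)(F^0_{v,e})^{-1}\bigr)^{\pm1}$$
around a cycle is the identity. The half-turn $Z(-1)$ does not belong to the group of rotations about the first axis, and conjugation by it inverts that group. So this product either lies outside the group, or is the rotation by a signed sum of the angles of the $F^0_{v,e}$ on the cycle, each occurring once. Since these rotations are generic, it is not the identity.
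\end{proof}

Let $\widetilde{\cY}\to\cY$ be a projective resolution to which $\iota$ lifts. The lift has no fixed points either. The map $\widetilde{\cY}\to\Lambda$ is projective, and it is flat because $\widetilde{\cY}$ is irreducible and $\Lambda$ is a smooth curve. Its general fiber is a smooth model of $\cC(F(s),0,d)$. Since $\chi(\cO)$ is a birational invariant of smooth projective varieties and is constant in flat families, the scheme-theoretic fiber $Y_0$ over $s=0$ satisfies $\chi(\cO_{Y_0})=\chi(\cO_Y)$. By Lemma~\ref{lem:free}, the map $Y_0\to Y_0/\iota$ is an \'etale double cover of projective schemes. The number $\chi(\cO)$ is multiplicative in such covers \cite[Example 18.3.9]{Fulton}, so
$$\chi(\cO_Y)=2\chi(\cO_{Y_0/\iota}).$$
This concludes the proof of Theorem~\ref{thm:type}.

\section{Bounding the genus}

In this section we prove Theorem~\ref{thm:genus}. We first bound the numbers $N(G)$ from below, and then treat the seven-cycle exactly.

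\subsection{A lower bound for $N(G)$}

\begin{prop}\label{prop:lower}
If $G$ is rigid and $\ell=\ell(G)$, then $N(G)\ge4^\ell$. If $\ell=2$, then $N(G)\ge64$.
\end{prop}

\begin{proof}
Locally the loop equations are $6\ell$ equations in $6\ell$ angles. For any lines $L$, the sum of the multiplicities of the isolated points of $\cM(L)$ is therefore at most $N(G)$, as one sees by perturbing to a generic linkage.

We write elements of the Lie algebra of $\SE$ as dual vectors $x=\sigma+\varepsilon\sigma'$, with $\varepsilon^2=0$ and the cross product as bracket. Let $q(x)=\sigma\cdot\sigma'$ and $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. We identify a line with its Pl\"ucker vector, on which $q$ vanishes. Let $\mathfrak p$ be the space of $x$ with $\sigma,\sigma'\perp\kk$, and let $\mathfrak k$ be the span of $\kk$ and $\varepsilon\kk$. The bracket of two elements of $\mathfrak p$ lies in $\mathfrak k$. The lines in $\mathfrak p$ are those meeting the third axis at a right angle. Choose the $L_e$ generically in this two-parameter family. Then no two are parallel, and $\langle L_e,L_f\rangle\ne0$ for $e\ne f$.

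Near the point $(1,\dots,1)$ of $\cM(L)$, each loop equation says that a product of factors $\exp(x_e)$, with $x_e=\pm\varphi_eL_e$, is trivial. Its logarithm is
$$\sum_e x_e+\frac12\sum_{e<f}x_e\times x_f+O(\varphi^3).$$
The $\mathfrak p$-components give $4\ell$ equations with linear leading forms, and the $\mathfrak k$-components give $2\ell$ equations with quadratic leading forms. We claim that these forms have no common zero $\varphi\neq0$. It then follows that $(1,\dots,1)$ is isolated, with multiplicity $4^\ell$.

Suppose that $\varphi\ne0$ is a common zero. After scaling, its non-zero entries are transcendental over $\Qb(L)$. Give $\mathfrak p\oplus\mathfrak k$ the group law
$$(x,y)(x',y')=(x+x',\ y+y'+\tfrac12x\times x').$$
The vanishing of the leading forms means that there are elements $\gamma_v$ of this group with $\gamma_u^{-1}\gamma_v=(\varphi_eL_e,0)$ for all $e=uv$. Partition $V$ according to the value of $\gamma_v$. Then $\widehat G$ has an edge, and $m(\widehat G)\le0$ by \eqref{eq:add}. Among its subgraphs with an edge and with $m\le0$, let $H$ have the fewest edges. It is thin by \eqref{eq:thin}.

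Order the vertices of $H$ accordingly, and normalise the first $\gamma_v$ to the identity. The $\gamma_v$ determine $\varphi_eL_e\ne0$ for all edges of $H$, so their transcendence degree is at least $2|E(H)|+1$. On the other hand, a later vertex contributes at most $6$ if it has no edge to an earlier vertex, and at most $3$ if it has one. We show below that it contributes $0$ if it has two. Hence
$$2|E(H)|+1\le6(|V(H)|-1)-3|E(H)|,$$
which contradicts $m(H)\le0$.

So suppose that the product $(x_1,0)(x_2,0)$ is known, where $x_1,x_2$ are non-zero multiples of two different $L_e$. We must show that there are only finitely many possibilities for $x_1$. We know $x=x_1+x_2=\sigma+\varepsilon\sigma'$ and $x_1\times x$, and we have
$$\langle x_1,x\rangle=q(x)\ne0,\qquad q(x_1)=0.$$
Since $\sigma\ne0$, the elements $z\in\mathfrak p$ with $z\times x=0$ are the combinations of $x$ and $\varepsilon x$. Those which also satisfy $\langle z,x\rangle=0$ are the multiples of $z_0=(\sigma\cdot\sigma)x-2q(x)\varepsilon x$. It remains to see that $q(x_1+cz_0)$ is a non-zero polynomial in $c$. If $\sigma\cdot\sigma\ne0$, then $q(z_0)=-(\sigma\cdot\sigma)^2q(x)\ne0$. If $\sigma\cdot\sigma=0$, then $\langle x_1,z_0\rangle=-2q(x)\,\sigma_1\cdot\sigma$, where $\sigma_1$ is the direction part of $x_1$. This is non-zero, because in the plane $\kk^\perp$ an isotropic vector is orthogonal only to its own multiples. This proves the claim, and with it $N(G)\ge4^\ell$.

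Now let $\ell=2$, so that $G$ has twelve edges and no bridges. If it contains a six-cycle, then $N(G)=16^2$ by Lemma~\ref{lem:contract}. Otherwise it consists of three paths between two vertices $u$ and $v$, and the two shorter paths form a cycle of length seven or eight. Place the two hinges of this cycle at $u$ on the same line. If the length is eight, do the same at $v$. Choose the resulting six lines generically in $\mathfrak p$, and the lines of the third path generically in space.

Two coaxial hinges enter the equation of this cycle only through the sum of their angles. So it is the equation of a six-cycle in six angles $\psi$, and by the first part $\psi=0$ is an isolated solution of multiplicity four. For $\psi=0$, the other loop equation is that of the six-cycle formed by the third path and the doubled lines. These six lines are generic up to an isometry, since two generic lines have a common perpendicular. We obtain $16$ isolated solutions, each of multiplicity at least four.
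\end{proof}

\subsection{The seven-cycle}

Let $G$ be dominant and reduced with $m(G)=1$. Let $C\subseteq\XX$ be the compactified configuration curve of a generic molecule $(F,0,d)$. It is irreducible and meets the boundary transversally. Counting the zeros and poles of $t_e$ on $C$, and using Lemma~\ref{lem:contract} and the deformation over $U$, we get
\begin{equation}\label{eq:degree}
\sum_j|\nu_{j,e}|\,(B_j\cdot C)=2\deg(t_e|_C)=2N(G/e).
\end{equation}

\begin{prop}\label{prop:seven}
If $G$ is the seven-cycle, then $C$ has genus $57$.
\end{prop}

\begin{proof}
We locate all points of $C\cap B$ and then apply \eqref{eq:K}. Identify $\SO$ with $\mathrm{PGL}_2$ so that $Z(t)=\diag(t,1)$. Then $X$ is given by $Z(t_1)J_1\cdots Z(t_7)J_7=1$, with generic matrices $J_i$. Put
\begin{align*}
P&=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}:=J_1Z(t_2)J_2Z(t_3)J_3,\\
P'&=\begin{pmatrix}\alpha'&\beta'\\ \gamma'&\delta'\end{pmatrix}:=\adj\bigl(J_4Z(t_5)J_5Z(t_6)J_6Z(t_7)J_7\bigr).
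\end{align*}
The equation of $X$ becomes $Z(t_1)PZ(t_4)=\lambda P'$ with $\lambda\in\C^*$. Where $\beta\gamma\beta'\gamma'\ne0$, this means
$$t_1=\lambda\beta'/\beta,\qquad t_4=\lambda\gamma'/\gamma,\qquad\delta=\lambda\delta',\qquad\alpha'\beta\gamma=\lambda\alpha\beta'\gamma'.$$
Allowing $\lambda=0$ adds a divisor
$$\Delta=\{\delta=0\}\times\{\alpha'=0\}\subseteq(\C^*)^2\times(\C^*)^3.$$
On it, $\beta\gamma\beta'\gamma'\ne0$ holds automatically, since $P$ and $P'$ are invertible. The polynomial $\delta$ is linear in $t_3$, and its two coefficients are non-zero multiples of the entries of a row of an invertible matrix. So $\{\delta=0\}$ is smooth, and likewise $\{\alpha'=0\}$. Thus the enlarged variety is smooth along $\Delta$, and $\lambda$ is a local equation of $\Delta$. The functions $t_1$ and $t_4$ vanish to first order on $\Delta$, and the other $t_i$ are units.

Further blow-ups in the boundary do not affect Proposition~\ref{prop:generate} or Section~\ref{sec:canonical}. So we may assume that a dense open part of $\Delta$ appears in $\XX$. Since $Q$ has rank $3=\dim\Delta$, all zeros of a generic section on $\Delta$ lie in that part.

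Along $\Delta$, the map \eqref{eq:logmap} sends $\lambda\partial_\lambda$ to the vector $\mathbf e_1+\mathbf e_4$ of $\C^7$, while tangent vectors of $\Delta$ are detected by the other five coordinates. So the map is injective on fibers, and $\Delta$ has coefficient $0$ in $S$. For a single cycle, the image of \eqref{eq:lattice} is $\sum_vR_vO^3$. The lattice $R_vO^3$ changes only across the hinges $1$ and $4$, so it takes just the two values found at the ends of hinge $1$. Hence $\Delta$ has coefficient $1$ in $D$, and therefore also in $2D-B+S$.

Next we show that $C$ meets $\Delta$ in at least four points. The curve $C$ is the set of points where $d\in\cT$. Put $\partial=\sum_{i\ne1,4}d_it_i\,\partial/\partial t_i$. By the description of $\cT$ just given, the points of $C\cap\Delta$ are the solutions of
\begin{equation}\label{eq:bonds}
\delta=\partial\delta=0,\qquad\alpha'=\partial\alpha'=0,\qquad\partial\log(\beta'/\gamma')=d_1-d_4+\partial\log(\beta/\gamma).
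\end{equation}
The first pair of equations defines two curves of bidegree $(1,1)$ in $\PP^1\times\PP^1$. They have no common point outside the torus and meet transversally for generic $d$, so there are two solutions $(t_2,t_3)$. For each of them, the right side of the last equation is a generic constant, because $d_1$ is generic. It therefore suffices to show that $\partial\log(\beta'/\gamma')$ has at least two poles on the completion of the curve $\Gamma=\{\alpha'=\partial\alpha'=0\}\subseteq(\C^*)^3$.

Since $\det P'$ is a monomial, $\partial\log(\beta'\gamma')$ is constant on $\Gamma$. So we need two poles of $\partial\beta'/\beta'$. The first row of $P'$ has the form
$$(\alpha',\beta')=\rho_1\cdot(M_{11},M_{12})+t_6\rho_2\cdot(M_{21},M_{22}),$$
where the $\rho_i$ are linear in $t_7$, the $M_{ij}$ are linear in $t_5$, each has a root in $\C^*$, and $M$ is invertible for $t_5\in\C^*$. Consider the point $t_6=\rho_1=M_{11}=0$. There $\alpha'=\partial\alpha'=\beta'=0$ and $\partial\beta'=M_{12}\,\partial\rho_1\ne0$. Within the plane $t_6=0$, this point is an isolated solution of $\rho_1M_{11}=\partial(\rho_1M_{11})=0$. So it lies on a branch of the closure of $\Gamma$, and gives a pole. The point $t_6^{-1}=\rho_2=M_{21}=0$ gives a second pole in the same way. Hence \eqref{eq:bonds} has at least four solutions.

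We may shift the indices cyclically. We may also replace $t_1$ or $t_4$ by its inverse, since this only multiplies some $J_i$ by a permutation matrix. This produces $28$ different boundary divisors, with order vectors $\pm\mathbf e_i\pm\mathbf e_{i+3}$. They contribute at least $28\cdot2\cdot4=224$ to the sum of \eqref{eq:degree} over all edges. That sum equals $7\cdot2\cdot16=224$. So $C$ meets each of these divisors in exactly four points, and meets no other boundary divisor. By \eqref{eq:K}, $2g-2=28\cdot4=112$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Lemma~\ref{lem:contract} and Theorem~\ref{thm:molecule} we may assume $G=G'$. If $G$ has a bridge, then both sides of it have $m=0$, so they are single vertices. In this case the configuration curve is $\C^*$ and $g=0$.

Otherwise $\ell\ge1$, and $g=1-\chi(\cO_C)$ is odd by Theorem~\ref{thm:type}. If $\ell=1$, then $G$ is the seven-cycle and Proposition~\ref{prop:seven} applies. If $\ell\ge2$, choose a spanning tree $T$. By \eqref{eq:K}, Lemma~\ref{lem:D} and \eqref{eq:degree},
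$$2g-2\ \ge\ D\cdot C\ \ge\ 2\sum_{e\notin T}N(G/e).$$
Each $G/e$ is rigid with $\ell$ independent cycles. Proposition~\ref{prop:lower} gives $g-1\ge\ell\,4^\ell$, which is at least $192$ for $\ell\ge3$. For $\ell=2$ it gives $g-1\ge128$.
\end{proof}

\section{Further remarks}

All our results concern complex configurations. The topology of the real configuration space depends on the parameters, and we make no claim about it.

We have also not found a combinatorial algorithm for $N(G)$ or for the genus, such as the one in \cite{STW1} for the plane. Our proofs express these numbers through Chern classes: $N(G)$ is the degree of $c_{3\ell}(Q)$, and for a reduced graph with one degree of freedom $2g-2$ is the degree of $(2D-B+S)\,c_{3\ell}(Q)$. To evaluate them in general, one would need an explicit compactification on which $Q$ is a vector bundle.

Finally, the bound in Proposition~\ref{prop:lower} is not sharp. By Lemma~\ref{lem:contract}, a graph that can be reduced to a vertex by repeatedly contracting six-cycles has exactly $16^\ell$ configurations. We expect this to be the minimum.

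\begin{conjecture}
Every rigid graph $G$ satisfies $N(G)\ge16^{\ell(G)}$.
\end{conjecture}

\end{document}
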